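# Quantized visibility of quantum walks under superposition of causal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a quantum walk is affected when a quantum switch superposes the forward and reverse orders of its steps. For temporal disorder, in any lattice and coin dimension and under a mild spectral condition, the visibility of the switch converges for almost every single realization. For irreducible steps with a $d$-level coin the limit is $1/d$, $0$ or $-1/d$, according to their time-reversal class. It depends neither on the initial state nor on the strength of the disorder. For a two-level coin we also give the exact criterion for nontrivial dynamics at finite length, which corrects the known non-commutativity criterion. For two-period walks we obtain the limiting switch statistics and the growth rate of the coin's non-Markovianity in closed form.

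---

Discrete-time quantum walks (DTQWs) are among the simplest controllable quantum dynamics on a lattice. They serve as models of transport and as tools for quantum algorithms [1,2]. Each step rotates an internal coin and then moves the walker according to the coin state. When the coin operation changes from step to step, the order of the steps matters. The long-time behaviour in a fixed order has been studied for both periodic [3] and random [4,5] coin sequences.

The quantum switch [6] allows this order to be controlled coherently. Chen and Hasegawa [7] used switches to prepare symmetric and uniform position distributions. In the work closest to ours, Chawla, Utagi and Chandrashekar [8] superposed a sequence of steps with its reverse. Their main theorem asserts that the dynamics is nontrivial exactly when two of the steps fail to commute. They also found numerically that the coin of a two-period walk is more non-Markovian in one order than in the other. Recent papers examine the overlap between the two orders of a given pair of operations [9], and between a qubit gate and its transpose [10]. We know of no earlier result on the overlap of the two orders of a long walk.

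In this work we first show that non-commutativity is necessary but not sufficient, and give the exact criterion (Theorem 1). Our main result, Theorem 2, determines the size of the effect for disordered walks and shows that it is quantized. Theorems 3 and 4 solve the two-period example of Ref. [8] at long times.

A DTQW on the line acts on $\mathbb C^2\otimes\ell^2(\mathbb Z)$. We write $\sigma=(X,Y,Z)$ for the Pauli matrices. At momentum $k$, the $j$-th step is

$$U_j(k)=e^{ikZ}C_j,\qquad C_j\in U(2). \tag{1}$$

The coins of Ref. [8] are $C(\theta)=e^{i\theta X}$.

Let $U_f=U_N\cdots U_1$ and $U_r=U_1\cdots U_N$. The switch applies

$$\mathcal U=|0\rangle\langle0|\otimes U_f+|1\rangle\langle1|\otimes U_r \tag{2}$$

to $|+\rangle\otimes|\psi\rangle$. Its final state is determined by the complex *visibility* [11]

$$\mathcal V_N=\langle\psi|U_r^\dagger U_f|\psi\rangle . \tag{3}$$

In particular, the switch is found in $|-\rangle$ with probability $(1-\operatorname{Re}\mathcal V_N)/2$. If the switch is discarded, the walker undergoes the equal mixture of $U_f$ and $U_r$. As in Ref. [8], we call the dynamics *trivial* if this mixture is again a walk. A mixture of two unitaries is unitary only when they agree up to a phase, so triviality means $U_f=e^{i\phi}U_r$. The same definition applies to any two orderings of the steps.

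We begin with walks of finite length. For a given ordering, put $G_j=C_j\cdots C_1$ and define unit vectors $n_j$ by $n_j\cdot\sigma=G_j^\dagger ZG_j$. The *reduced word* of the ordering is obtained from $(n_1,\dots,n_N)$ by deleting adjacent pairs $(n,-n)$ until none remain.

**Theorem 1.** *The superposition of two orderings of the steps (1) is trivial if and only if their coin products $G_N$ agree up to a phase and their reduced words coincide. For coins $C(\theta_j)$ with all $\cos\theta_j\ne0$, the superposition of forward and reverse order is trivial if and only if*

$$\theta_j\equiv\theta_{N+1-j}\pmod\pi\quad\text{for all }j .$$

**Proof:** We use the leading-coefficient argument behind Haah's uniqueness theorem for quantum signal processing [12]. With $E(n)=e^{ik\,n\cdot\sigma}$, moving all coins to the left gives

$$U_N\cdots U_1=G_N\,E(n_N)\cdots E(n_1). \tag{4}$$

Since $E(-n)=E(n)^{-1}$, the word may be replaced by its reduced form. This proves sufficiency.

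Conversely, suppose two products agree up to a phase. Setting $k=0$ shows that the coin products agree up to the same phase, so the products of the $E$'s are equal. For a reduced word of length $\ell$, the highest Fourier term is $e^{i\ell k}P_\ell\cdots P_1$, where $P_j=(1+n_j\cdot\sigma)/2$. It is nonzero because no two neighbouring projectors are orthogonal. It therefore determines $\ell$, and its range determines $n_\ell$. Cancelling $E(n_\ell)$ and repeating recovers the whole word.

For the coins $C(\theta_j)$, the product $G_N$ does not depend on the order, and $n_j\cdot\sigma=Ze^{2i(\theta_1+\dots+\theta_j)X}$. If no $\cos\theta_j$ vanishes, the word is already reduced. It carries the same information as the sequence of angles modulo $\pi$. $\square$

Thus $U_1U_2U_1$, and every two-period walk of odd length, is trivial even when its steps do not commute. These are counterexamples to the sufficiency claimed in Theorem 1 of Ref. [8].

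We now ask how large the effect is, and allow a general walk on $\mathbb C^d\otimes\ell^2(\mathbb Z^\nu)$. A step is a unitary $d\times d$ matrix $U(k)$ whose entries are trigonometric polynomials in $k\in[-\pi,\pi]^\nu$, of degree below a fixed bound. The steps $U_1,U_2,\dots$ are drawn independently from an arbitrary law with support $\Sigma$. We say that a step has *parallel bands* if some fixed number $z\ne1$ is a ratio of two eigenvalues of $U(k)$ for every $k$. Degenerate bands do not count as parallel.

At each $k$, decompose $\mathbb C^d$ into orthogonal subspaces $V_\alpha$ that are invariant and irreducible under $\{U(k):U\in\Sigma\}$. Let $d_\alpha$ be their dimensions and $\Pi_\alpha$ their projectors. In an orthonormal basis of $V_\alpha$, consider the equation

$$U(k)\,M=M\,U(k)^T\quad\text{for all }U\in\Sigma . \tag{5}$$

If $M$ and $M'$ are solutions, then $M'M^\dagger$ commutes with all the steps, and is a scalar by Schur's lemma. A nonzero solution is therefore proportional to a unitary and unique up to scale. Since $M^T$ is also a solution, $M^T=\epsilon_\alpha M$ with $\epsilon_\alpha=\pm1$. If there is no nonzero solution, we set $\epsilon_\alpha=0$.

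Equation (5) says that one antiunitary operator conjugates every step to its inverse. The values $\epsilon_\alpha=1,0,-1$ thus correspond to Dyson's orthogonal, unitary and symplectic classes [13].

**Theorem 2.** *Suppose that the random step almost surely has no parallel bands. Then with probability one, for all initial states $\psi$ simultaneously,*

$$\lim_{N\to\infty}\mathcal V_N=\langle\psi|\Gamma|\psi\rangle,\qquad \Gamma(k)=\sum_\alpha\frac{\epsilon_\alpha}{d_\alpha}\,\Pi_\alpha . \tag{6}$$

*In particular, if the steps act irreducibly at some momentum, the limit equals $\epsilon/d$ for every $\psi$, where $\epsilon\in\{1,0,-1\}$.*

**Proof:** Put $R_j=U_j(k)\otimes U_j(k)^\dagger$. Since $U_r^\dagger=U_N^\dagger\cdots U_1^\dagger$, the two opposite orders combine into a single ordered product,

$$U_f\otimes U_r^\dagger=R_N\cdots R_1 .$$

Define a linear map by $\mathfrak m(A\otimes B)=BA$. Every step commutes with each $\Pi_\alpha$, so

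$$U_r^\dagger U_f=\mathfrak m\Big(R_N\cdots R_1\sum_\alpha\Pi_\alpha\otimes\Pi_\alpha\Big).$$

Identify a matrix $M$ on $V_\alpha$ with the vector $|M\rangle=\sum M_{ab}|a\rangle|b\rangle$. Equation (5) says that $|M\rangle$ is fixed by every $U\otimes U^\dagger$. When $\epsilon_\alpha\neq0$, let $M_\alpha$ be a solution of unit norm, so that $M_\alpha M_\alpha^\dagger=\Pi_\alpha/d_\alpha$. Writing out the components gives

$$\mathfrak m\big(|M_\alpha\rangle\langle M_\alpha|\big)=M_\alpha^TM_\alpha^\dagger=\frac{\epsilon_\alpha}{d_\alpha}\Pi_\alpha .$$

Let $\mathcal W(k)$ be the orthogonal complement of the vectors $|M_\alpha\rangle$ in $\bigoplus_\alpha V_\alpha\otimes V_\alpha$, and let $Q(k)$ be its projector. This space is invariant under every $R_j$, and

$$U_r^\dagger U_f=\Gamma+\mathfrak m(R_N\cdots R_1Q). \tag{7}$$

For a finitely supported $\psi$, the last term contributes $\int\operatorname{Tr}[B(k)R_N\cdots R_1Q(k)]\,dk$ to $\mathcal V_N$, where $B$ is bounded and non-random. This integral tends to zero almost surely, by Theorem 5 of Appendix A. Equation (6) therefore holds almost surely on a countable dense set of states. It extends to all states because $U_r^\dagger U_f$ and $\Gamma$ have norm at most one.

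Finally, the commutant of the steps is the kernel of a matrix that depends analytically on $k$. So are the spaces of symmetric and of antisymmetric solutions of (5) on $\mathbb C^d$. Each of these dimensions takes its minimum value almost everywhere. Irreducibility at one momentum thus gives irreducibility, with a constant $\epsilon$, at almost every momentum. $\square$

We have $\Gamma=1$ exactly when all steps in $\Sigma$ commute, so the criterion of Ref. [8] becomes correct for long disordered walks. Theorem 2 adds a gap: $\Gamma$ has no eigenvalue strictly between $1/2$ and $1$.

As an average over a group, the value $\epsilon/d$ is classical. It comes from Schur orthogonality, and $\epsilon$ is a twisted Frobenius–Schur indicator [14]. A related link between time reversal and exchange symmetry is used in Ref. [15]. The new content of Theorem 2 is that one fixed disorder sequence attains this value, with no ensemble average.

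The hypothesis on the bands cannot simply be dropped. The coins $iX$ and $iY$ give anticommuting steps with constant eigenvalues $\pm i$. If they occur $N_1$ and $N_2$ times, then $\mathcal V_N=(-1)^{N_1N_2}$, which has no limit along a random sequence.

For the walk on the line, the limit can be read directly from the coins. Overall phases cancel in (3), so we take the coins in $SU(2)$.

**Corollary 1.** *Let the coins in (1) be independent and identically distributed in $SU(2)$, with almost surely nonzero diagonal entries. Let $\mathcal E$ be the real linear span of their support. Put $r=\dim\mathcal E-1$ if $\mathcal E$ contains both $1$ and $iZ$, and $r=\dim\mathcal E$ otherwise. Then almost surely, for every initial state,*

$$\lim_{N\to\infty}\mathcal V_N=\frac{3-r}{2}\in\Big\{1,\ \frac12,\ 0\Big\}. \tag{8}$$

**Proof:** Write $e^{ikZ}C=\cos\omega+i\,u\cdot\sigma$. The function $\cos\omega=\operatorname{Re}(e^{ik}C_{00})$ is not constant, so there are no parallel bands. The real-linear map $C\mapsto u$ on $\mathcal E$ has kernel $\mathcal E\cap\mathbb Re^{-ikZ}$. This kernel is nonzero for all $k$ if $1,iZ\in\mathcal E$, and for finitely many $k$ otherwise. For almost every $k$, the vectors $u$ therefore span a space of dimension $r$.

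If $r=1$, the steps commute and $\Gamma=1$. Otherwise they act irreducibly. Since $U^T=YU^\dagger Y$, Eq. (5) says that $MY$ anticommutes with every $u\cdot\sigma$. Equivalently, $M=(w\cdot\sigma)Y$ with $w\cdot u=0$ for all $u$. Such a matrix is symmetric, and a nonzero one exists for $r=2$ but not for $r=3$. $\square$

For the coins $C(\theta)$ with $\cos\theta\ne0$, *any* distribution of $\theta$ that is not constant modulo $\pi$ gives $r=2$. However weak the disorder, the switch is eventually found in $|-\rangle$ with probability $1/4$. Haar-random coins give $r=3$ and probability $1/2$.

The negative sign also occurs. Take $d=4$ and the five anticommuting matrices

$$\gamma_0=Z\otimes1,\qquad \gamma_1=X\otimes1,\qquad \gamma_{2,3,4}=Y\otimes X,\ Y\otimes Y,\ Y\otimes Z .$$

Let the shift be $S=e^{ik\gamma_0}$. Draw the coin uniformly from $1,e^{i\theta\gamma_1},\dots,e^{i\theta\gamma_4}$, with $0<\theta<\pi/2$. After the change of basis $U\mapsto S^{-1/2}US^{1/2}$, the steps are $S$ and $\cos\theta\,S+i\sin\theta\,\gamma_j$. Their eigenvalues are $e^{\pm i\omega}$, with $\cos\omega=\cos k$ or $\cos\theta\cos k$, so no bands are parallel. For $\sin k\ne0$ they generate all $4\times4$ matrices, and the antisymmetric matrix $M=1\otimes Y$ solves (5). Hence $\mathcal V_N\to-1/4$.

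We next consider the two-period walk, which behaves differently. Its coins alternate between $C(\theta_1)$ and $C(\theta_2)$, with $\cos\theta_1\cos\theta_2\neq0$, and the walker starts at the origin. Shifting an angle by $\pi$ changes only a sign, and conjugation by $Z$ negates both angles. After relabelling, we may therefore assume $|\theta_1|\le\theta_2<\pi/2$.

Write $s_j,c_j,\tau_j$ for the sine, cosine and tangent of $\theta_j$, and put

$$\beta=1-s_2,\qquad \tau=\tau_2-|\tau_1|,\qquad e_x=(1,0,0)^T,\qquad f_j=(0,-\tau_j,1)^T .$$

The two orders of one period, $W_1=U_2U_1$ and $W_2=U_1U_2$, are conjugate. We can thus write $W_j=\cos\Omega+i\sin\Omega\;w_j\cdot\sigma$ with unit vectors $w_j(k)$. Let $\langle\cdot\rangle_k$ denote the uniform average over momentum.

**Lemma 1.** *The matrices $\Lambda_{jl}=\langle w_jw_l^T\rangle_k$ are*

$$\Lambda_{jl}=a_{jl}\,e_xe_x^T+\beta f_jf_l^T,\qquad a_{jj}=1-\frac{\beta}{c_j^2},\qquad a_{12}=a_{21}=\frac{\beta s_1}{c_1c_2}. \tag{9}$$

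**Proof:** Put $\xi=\cos\Omega$. Multiplying the Pauli matrices gives

$$\xi=c_1c_2\cos2k-s_1s_2,\qquad \sin\Omega\;w_1=\frac{s_1\xi+s_2}{c_1}\,e_x+c_1c_2\sin2k\;f_1 ,$$

and $w_2$ follows by exchanging the indices. The terms that mix $e_x$ with $f_j$ are odd in $k$ and average to zero. With $F_\pm=(s_2\pm s_1)^2/[2(1\mp\xi)]$, partial fractions give

$$c_j^2(w_j\cdot e_x)^2=F_++F_--s_j^2,\qquad c_1c_2(w_1\cdot e_x)(w_2\cdot e_x)=F_+-F_--s_1s_2 .$$

The integral $\langle(A-B\cos2k)^{-1}\rangle_k=(A^2-B^2)^{-1/2}$ yields $\langle F_\pm\rangle_k=(s_2\pm s_1)/2$. This also holds when $s_2\pm s_1=0$, and it gives the $a_{jl}$. The coefficient of $f_jf_l^T$ is the same for all $j,l$. It equals $\beta$ because $\operatorname{Tr}\Lambda_{11}=1$ and $|f_1|^2=c_1^{-2}$. $\square$

**Theorem 3.** *For the two-period walk with any initial coin state, $\mathcal V_{2n+1}=1$ and*

$$\lim_{n\to\infty}\operatorname{Re}\mathcal V_{2n}=1-\frac{\sin(\theta_2-\theta_1)}{2\cos\theta_1}. \tag{10}$$

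**Proof:** Sequences of odd length are palindromes. For even length, $U_f=W_1^n$ and $U_r=W_2^n$. The Hermitian part of an $SU(2)$ matrix is a scalar, so

$$\operatorname{Re}\mathcal V_{2n}=\big\langle\cos^2n\Omega+\sin^2n\Omega\;\,w_1\cdot w_2\big\rangle_k .$$

Since $c_1c_2\ne0$, the distribution of $\Omega$ is absolutely continuous. By the Riemann–Lebesgue lemma, the limit is $(1+\operatorname{Tr}\Lambda_{12})/2$. Lemma 1 gives $\operatorname{Tr}\Lambda_{12}=1-\sin(\theta_2-\theta_1)/c_1$. $\square$

The limit (10) tends to $1$ as the two angles approach each other. A random arrangement of the same two coins gives exactly $1/2$ whenever the angles differ.

The same matrices determine the memory of the coin. Let $D(t)$ be the trace distance between two evolved coin states after $t$ steps, with the position and the switch traced out. The Breuer–Laine–Piilo measure [16] is

$$\mathcal N_N=\max_{\text{initial pairs}}\ \sum_{t=0}^{N-1}\max\{0,\,D(t+1)-D(t)\}. \tag{11}$$

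We take $N$ even, so that one order starts with $\theta_1$ and the other with $\theta_2$.

**Theorem 4.** *For the order that starts with $\theta_j$, we have $\mathcal N_N/N\to\zeta_j$, where*

$$\zeta_2=\frac{\beta\tau}{2c_2},\qquad \zeta_1=\zeta_2+\frac\beta2\big(\tau_2^2-\tau_1^2\big). \tag{12}$$

*For the superposition of the two orders, $\mathcal N_N/N\to(\zeta_1+\zeta_2)/2$. In all three cases the pair $|\pm\rangle$ attains the limiting rate.*

**Proof:** We have $D(t)=|\Lambda(t)b|$. Here $b$ is half the difference of the initial Bloch vectors, and $\Lambda(t)$ is the momentum average of the Bloch rotation. As for the Hadamard walk [17], the oscillating terms vanish by the Riemann–Lebesgue lemma, leaving the projection on the rotation axis.

For the order starting with $\theta_1$, this gives $\Lambda(2n)\to\Lambda_{11}$. It also gives $\Lambda(2n+1)\to\Lambda_{21}$, because $U_1$ rotates $w_1$ to $w_2$. For the other order the indices are exchanged, and for the superposition the two results are averaged. Call the even and odd limits $\Lambda_e$ and $\Lambda_o$. The convergence is uniform in $b$, so

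$$\frac{\mathcal N_N}{N}\to\frac12\max_{|b|\le1}\big|\,|\Lambda_eb|-|\Lambda_ob|\,\big| .$$

By Lemma 1, $\Lambda_e=a_e\oplus B_e$ and $\Lambda_o=a_{12}\oplus B_o$, where $B_e$ and $B_o$ act on the $yz$-plane. The choice $b=e_x$ gives the difference $a_e-|a_{12}|$. In the three cases this equals $2\zeta_1$, $2\zeta_2$ and $\zeta_1+\zeta_2$, each of which is at least $\beta\tau/c_2$. By the reverse triangle inequality, $e_x$ is optimal if some orthogonal matrix $O$ satisfies $\|B_e-OB_o\|\le\beta\tau/c_2$.

For a definite order, let $O$ align the directions of $f_1$ and $f_2$. The norm is then $\beta|f_j|(|f_2|-|f_1|)\le\beta\tau/c_2$. For the superposition with $\theta_1\ge0$, the choice $O=1$ gives $\beta\tau^2/2$. With $\theta_1<0$, the reflection $y\mapsto-y$ gives $\beta\tau\sqrt{1+\tau^2/4}$. Both values are at most $\beta\tau\sqrt{1+\tau_2^2}=\beta\tau/c_2$. $\square$

This proves the causal asymmetry observed in Ref. [8] and fixes its direction: the order that starts with the smaller $|\sin\theta|$ has the larger rate. For $(\theta_1,\theta_2)=(\pi/6,\pi/4)$, Eq. (12) gives $\zeta_1\approx0.185$ and $\zeta_2\approx0.088$. Reference [8] reports that the superposition tends to follow one of the two orders. With the switch traced out, its rate is instead exactly their mean. Theorem 4 does not cover a post-selected and renormalized coin map.

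In conclusion, the commutativity criterion can be replaced by an exact criterion at finite length and by a quantitative law at long times. For a disordered walk, the visibility between the forward and reverse orders is fixed by the dimensions and time-reversal classes of the irreducible blocks, and almost every realization attains it. For a two-period walk, the switch statistics and the coin's memory vary continuously with the angles, according to Eqs. (10) and (12). Our proof of the quantization uses translation invariance and independent steps, so spatial disorder and correlated sequences remain open.

## Appendix A

We keep the notation of Theorem 2. The blocks $V_\alpha$ are defined by semialgebraic conditions on a basis of $\operatorname{span}\Sigma$, so they can be chosen measurably in $k$. We bound a high moment of the remainder in (7) by means of an averaged transfer operator, a tool used for random walks in Refs. [4,5]. Isolating one tensor factor by a commutator, in step (iv) below, follows the idea of Ribet's lemma on subgroups of products [18].

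First restrict the momentum to a compact line segment $I$, so that each step is analytic in one real variable $k$. For a step $U$, write $R=U\otimes U^\dagger$. For even $m$ and $\mathbf k\in I^m$, define

$$\pi_{\mathbf k}(U)=R(k_1)\otimes\overline{R(k_2)}\otimes\cdots\otimes R(k_{m-1})\otimes\overline{R(k_m)} .$$

We let it act on $\mathcal W_{\mathbf k}=\mathcal W(k_1)\otimes\overline{\mathcal W(k_2)}\otimes\cdots\otimes\overline{\mathcal W(k_m)}$. For steps $A_1,\dots,A_q$, put

$$g(\mathbf k)=\min_{v\in\mathcal W_{\mathbf k},\ \|v\|=1,\ \lambda\in\mathbb C}\ \max_a\ \|\pi_{\mathbf k}(A_a)v-\lambda v\|,$$

with $g=1$ if $\mathcal W_{\mathbf k}=0$.

**Lemma 2.** *Let $A_1,\dots,A_q\in\Sigma$ span $\operatorname{span}\Sigma$ and have no parallel bands on $I$. Then for some even $m$, the set $\{\mathbf k\in I^m:g(\mathbf k)\le\eta\}$ has measure $O(\eta^6)$.*

**Proof:** Let $r$ be an integer, to be chosen at the end, and fix an even $m\ge(2qd+1)r$. Implied constants may depend on $m$ and the $A_a$, but not on $\mathbf k$ or on the small parameter $\delta$.

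*(i) Hermitian generators.* A matrix function that is analytic and normal on an interval has analytic eigenvalues and eigenprojections there [19, Theorem II.1.10]. Thus

$$A_a(k)=\sum_le^{i\omega_{a,l}(k)}P_{a,l}(k),$$

with at most $d$ distinct functions $e^{i\omega_{a,l}}$. Let $\omega_a$ be the vector of these phases. No difference of two of its entries is constant. We can therefore choose a point $k_*$ at which the vector $h_a=\omega_a'(k_*)$ has distinct entries. Put

$$H_a(k)=\sum_lh_{a,l}P_{a,l}(k),\qquad L_a=H_a\otimes1-1\otimes H_a .$$

Apart from finitely many $k$, which we discard, $H_a(k)$ and $A_a(k)$ are polynomials in each other. The $H_a$ therefore act irreducibly on each $V_\alpha$. For the same reason, a vector of $V_\alpha\otimes V_\alpha$ is annihilated by all the $L_a$ exactly when it solves (5). In particular, the $L_a$ preserve $\mathcal W(k)$.

*(ii) Their commutators have no common kernel in $\mathcal W(k)$.* Let $G(k)=\sum K^\dagger K$, where $K$ runs over the nested commutators $[L_{a_1},[L_{a_2},\dots,L_{a_\ell}]]$ with $2\le\ell\le d^4+1$. The span of the commutators of lengths $2,\dots,\ell$ grows strictly with $\ell$ until it stabilizes. Its dimension is at most $d^4$, so the $K$ span all nested commutators. It follows that $\ker G$ is invariant under the $L_a$, and that they commute on it.

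Suppose $\mathcal W\cap\ker G\ne0$. Then this space contains a joint eigenvector of the $L_a$. A nonzero component $M$ of it, in some $V_\alpha\otimes V_\alpha$, lies in $\mathcal W$ and satisfies

$$H_aM=M(H_a^T+\chi_a),\qquad\chi_a\in\mathbb R .$$

Then $MM^\dagger$ commutes with every $H_a$, so $M$ is invertible. Comparing the traces of the similar matrices $H_a$ and $H_a^T+\chi_a$ gives $\chi_a=0$. Thus $M$ solves (5), which contradicts $M\in\mathcal W$.

Consequently $G(k)\ge\kappa(k)$ on $\mathcal W(k)$, where $\kappa(k)$ is the smallest nonzero eigenvalue of $G(k)$, or $\infty$ if there is none. The eigenvalues of $G$ are analytic, so for some $\gamma>0$,

$$|\{k\in I:\kappa(k)\le\delta^2\}|=O(\delta^\gamma). \tag{A1}$$

*(iii) Many independent resonances are rare.* After decreasing $\gamma$, we also have

$$\sup_{|z|=1}\big|\{k\in I:|e^{is\cdot\omega_a(k)}-z|\le\delta\}\big|\le C_s\,\delta^\gamma \tag{A2}$$

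for every integer vector $s$ such that $s\cdot\omega_a$ is not constant. To see this, note that the functions $s\cdot\omega_a'$ span a space of analytic functions of dimension at most $d$. The Wronskian of a basis has finitely many zeros in $I$, each of finite order. Hence the nonzero members of this space vanish to order less than some fixed $p$. We can then cover $I$ by finitely many intervals, on each of which a derivative of $s\cdot\omega_a$ of order between $1$ and $p$ is bounded away from zero. The standard sublevel-set bound gives (A2) with exponent $1/p$. Note that $\gamma$ does not depend on $s$, $r$ or $m$.

Call a tuple $(s_1,\dots,s_m)$ of integer vectors with $\|s_j\|_1\le4$ a *resonance* of $A_a$ at $\mathbf k$ if

$$\Big|\exp\Big(i\sum_js_j\cdot\omega_a(k_j)\Big)-1\Big|\le2\delta .$$

Let $\mathcal R_a\subset\mathbb R^m$ be the span of the vectors $(s_1\cdot h_a,\dots,s_m\cdot h_a)$ over all resonances. We claim that

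$$|\{\mathbf k:\dim\mathcal R_a>dr\}|=O(\delta^{\gamma r}). \tag{A3}$$

There are finitely many possible sets of resonances, so fix one with $\dim\mathcal R_a>dr$. Regard each $s_j$ modulo the rational vectors $s$ for which $s\cdot\omega_a$ is constant. Those vectors are orthogonal to $h_a$, so the resonances still have rank greater than $dr$ in the quotient. Each position $j$ contributes at most $d$ dimensions. Gaussian elimination therefore gives $r$ integer combinations of resonances whose last nonzero positions $j_1<\dots<j_r$ are distinct.

Each combination confines a phase factor to within $O(\delta)$ of $1$. The $l$-th phase depends only on $k_1,\dots,k_{j_l}$, and it is not constant in $k_{j_l}$. Integrating over $k_m,\dots,k_1$ in turn, and applying (A2) $r$ times, proves (A3).

By (A1) and (A3), two statements hold outside a set of measure $O(\delta^{\gamma r})$. The space $\mathcal R=\sum_a\mathcal R_a$ has dimension at most $qdr$, and fewer than $r$ indices have $\kappa(k_j)\le\delta^2$. Fix such a $\mathbf k$, with $\mathcal W_{\mathbf k}\neq0$.

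*(iv) Isolating one momentum.* Form a matrix whose rows are a basis of $\mathcal R$. Let $J$ index a maximal independent set of its columns, and let $J'$ index a maximal independent set of the remaining columns. Since $m\ge(2qd+1)r$, some $j\notin J\cup J'$ has $\kappa(k_j)>\delta^2$. Column $j$ lies in the span of the columns in $J$, and also in the span of those in $J'$. Hence there are $x,y\perp\mathcal R$ with $x_j=y_j=1$, supported on $J\cup\{j\}$ and $J'\cup\{j\}$ respectively. Only finitely many spaces $\mathcal R$ can occur, so $x$ and $y$ are $O(1)$.

Let $L_a^{(l)}$ act on the $l$-th factor, as $L_a(k_l)$ for odd $l$ and as $-\overline{L_a(k_l)}$ for even $l$. Put $L_a[x]=\sum_lx_lL_a^{(l)}$. The operators $\pi_{\mathbf k}(A_a)$ and $L_a[x]$ have joint eigenspaces labelled by tuples $(s_1,\dots,s_m)$, where each $s_l$ is a difference of two standard basis vectors. Their respective eigenvalues are

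$$\exp\Big(i\sum_ls_l\cdot\omega_a(k_l)\Big)\qquad\text{and}\qquad\sum_lx_l\,s_l\cdot h_a .$$

Let $v,\lambda$ attain $g=g(\mathbf k)$. Let $v_a$ be the part of $v$ on which the eigenvalue of $\pi_{\mathbf k}(A_a)$ is within $\delta$ of $\lambda$. Then $\|v-v_a\|\le g/\delta$. Any two labels occurring in $v_a$ differ by a resonance. Since $x,y\perp\mathcal R_a$, both $L_a[x]$ and $L_a[y]$ act on $v_a$ as scalars. So $v$ is an eigenvector of all these bounded operators, up to an error $O(g/\delta)$.

If two bounded operators share such an approximate eigenvector, their commutator maps it to a vector of norm $O(g/\delta)$. The supports of $x$ and $y$ meet only at $j$, so

$$\big[L_a[x],L_b[y]\big]=\big[L_a^{(j)},L_b^{(j)}\big].$$

Commuting repeatedly with the $L_c[x]$ gives $\|K^{(j)}v\|=O(g/\delta)$ for every $K$ of step (ii). Therefore

$$\delta^2<\kappa(k_j)\le\sum_K\|K^{(j)}v\|^2=O(g^2/\delta^2).$$

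Thus $g>c\,\delta^2$ for a constant $c>0$, outside a set of measure $O(\delta^{\gamma r})$. Taking $\eta=c\,\delta^2$ and $r\ge12/\gamma$ proves the lemma. $\square$

**Theorem 5.** *Under the hypothesis of Theorem 2, for every bounded measurable matrix function $B$,*

$$\mathcal J_N=\int\operatorname{Tr}\big[B(k)R_N(k)\cdots R_1(k)Q(k)\big]\,dk\ \longrightarrow\ 0\quad\text{almost surely.}$$

**Proof:** We first reduce to a segment. For a step without parallel bands, finitely many numbers $z\ne1$ are eigenvalue ratios at $k=0$. For each of them, $\det(R(k)-z)$ is analytic and not identically zero, so it vanishes only on a null set. The step therefore has no parallel bands along almost every ray from the origin. By Fubini's theorem, on almost every ray the random step almost surely has no parallel bands. We pass to polar coordinates and absorb the Jacobian into $B$. By Fubini's theorem and dominated convergence, it suffices to treat the integral over one such segment $I$.

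Let $q=\dim\operatorname{span}\Sigma$, and draw $A_1,\dots,A_q$ independently. Linear independence is an open condition, so with positive probability these steps satisfy the hypothesis of Lemma 2. By countable additivity, there are a fixed even $m$, a constant $C$ and an event of probability $p_0>0$ on which

$$|\{\mathbf k:g(\mathbf k)\le\eta\}|\le C\eta^6\quad\text{for all }\eta>0 .$$

Markov's inequality then shows that $\Pr[g(\mathbf k)>\eta]\ge p_0/2$ for all $\mathbf k$ outside a set $\mathcal B_\eta$ of measure at most $2C\eta^6$.

Let $T_{\mathbf k}=\mathbb E\,\pi_{\mathbf k}(U)$, which is a contraction on $\mathcal W_{\mathbf k}$. Suppose $\mathbf k\notin\mathcal B_\eta$ and $T_{\mathbf k}v=\lambda v$ with $\|v\|=1$. Then

$$q(1-|\lambda|^2)=\mathbb E\sum_a\|\pi_{\mathbf k}(A_a)v-\lambda v\|^2\ \ge\ \mathbb E\,g(\mathbf k)^2\ \ge\ \frac{p_0\eta^2}{2}.$$

The spectral radius of $T_{\mathbf k}$ is thus at most $e^{-c\eta^2}$, with $c=p_0/(4q)$. In Schur form, $T_{\mathbf k}$ is a diagonal matrix plus a strictly triangular matrix of norm at most $2$. Any product containing $n_0=d^{2m}$ strictly triangular factors vanishes. Expanding the power gives, for $\eta\le1$,

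$$\|T_{\mathbf k}^N\|=O\big(N^{n_0}e^{-c\eta^2N}\big)\qquad(\mathbf k\notin\mathcal B_\eta).$$

Finally, write $|\mathcal J_N|^m$ as an integral over $I^m$ and use the independence of the steps:

$$\mathbb E|\mathcal J_N|^m=O\Big(\int_{I^m}\|T_{\mathbf k}^N\|\,d\mathbf k\Big)=O\big(\eta^6+N^{n_0}e^{-c\eta^2N}\big).$$

With $\eta=N^{-1/3}$ this is $O(N^{-2})$. Hence $\sum_N|\mathcal J_N|^m$ is finite almost surely, and $\mathcal J_N\to0$. $\square$

## References

[1] Y. Aharonov, L. Davidovich and N. Zagury, Quantum random walks, Phys. Rev. A **48**, 1687 (1993).

[2] S. E. Venegas-Andraca, Quantum walks: a comprehensive review, Quantum Inf. Process. **11**, 1015 (2012).

[3] T. Machida and N. Konno, Limit theorem for a time-dependent coined quantum walk on the line, arXiv:1004.0425.

[4] A. Joye, Random time-dependent quantum walks, Commun. Math. Phys. **307**, 65 (2011).

[5] A. Ahlbrecht, H. Vogts, A. H. Werner and R. F. Werner, Asymptotic evolution of quantum walks with random coin, J. Math. Phys. **52**, 042201 (2011).

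[6] G. Chiribella, G. M. D'Ariano, P. Perinotti and B. Valiron, Quantum computations without definite causal structure, Phys. Rev. A **88**, 022318 (2013).

[7] Y. Chen and Y. Hasegawa, Quantum walks with indefinite causal order, arXiv:2202.06790.

[8] P. Chawla, S. Utagi and C. M. Chandrashekar, Quantum walks under superposition of causal order, arXiv:2205.13217.

[9] J.-C. Yang and G.-Q. Hu, State-dependent visibility of non-commutative ordering in quantum dynamics, arXiv:2608.10540.

[10] B. Aslanbaş, B. Alkan and G. Karpat, Entangling capability of coherently controlled quantum processes, arXiv:2609.00168.

[11] D. K. L. Oi, Interference of quantum channels, Phys. Rev. Lett. **91**, 067902 (2003).

[12] J. Haah, Product decomposition of periodic functions in quantum signal processing, Quantum **3**, 190 (2019).

[13] F. J. Dyson, The threefold way, J. Math. Phys. **3**, 1199 (1962).

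[14] N. Kawanaka and H. Matsuyama, A twisted version of the Frobenius–Schur indicator and multiplicity-free permutation representations, Hokkaido Math. J. **19**, 495 (1990).

[15] Z. Liu, Z. Du, Y. Tang, Z.-W. Liu, J. Eisert and I. Roth, Efficient certification of time-reversal symmetry requires entanglement, arXiv:2610.01555.

[16] H.-P. Breuer, E.-M. Laine and J. Piilo, Measure for the degree of non-Markovian behavior of quantum processes in open systems, Phys. Rev. Lett. **103**, 210401 (2009).

[17] M. Hinarejos, C. Di Franco, A. Romanelli and A. Pérez, Chirality asymptotic behavior and non-Markovianity in quantum walks on a line, Phys. Rev. A **89**, 052330 (2014).

[18] K. A. Ribet, Galois action on division points of Abelian varieties with real multiplications, Amer. J. Math. **98**, 751 (1976).

[19] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).
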